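\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{framework}{Framework}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Dem}{\operatorname{Dem}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\RRT}{\mathsf{RRT}}
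\newcommand{\COH}{\mathsf{COH}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\oc}{\mathrm{oc}}
\newcommand{\cc}{\mathrm{c}}

\begin{document}

\title[Coding cohesiveness]{Coding cohesiveness into all infinite subsets of a density-1 set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a set of asymptotic density~$1$ each of whose infinite subsets computes a p-cohesive set, and a coloring of~$\omega$ with infinitely many colors such that every infinite set omitting even one color does the same. The method also shows that~$\COH$ is computably reducible to the thin set theorem for pairs. In the other direction, we prove a truth-table version of Liu's theorem for the jump. It follows that Ramsey's theorem for pairs is not omnisciently computably reducible to the pigeonhole principle for any number of colors.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

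Every set of numbers can be recovered from any infinite subset of the set of its initial segments. This code is very resistant to loss of information, but it is also very sparse. Much less survives if the code has to be large, or has to work on each side of a partition. Dzhafarov and Igusa~\cite{DI} gave a common setting for questions of this kind, with density~$1$ and infinitude among their notions of largeness. Their motivation came from reverse mathematics, where one wants to know what can be coded into all solutions of an instance of a principle such as Ramsey's theorem.

In their reducibilities, what is recovered is a part of one fixed set. For the motivating application it is enough to recover some solution to a fixed problem, and the solution is free to vary with the oracle. This is the situation we study.

\begin{framework}
A problem is coded by a set if every infinite subset of that set computes a solution. It is coded by a coloring of~$\omega$ if every infinite set that uses few enough colors computes a solution. The larger the set, or the more colors allowed, the more robust the coding.
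\end{framework}

\noindent Most known results say that robust coding is impossible. Each finite coloring of~$\omega$, whatever its complexity, has an infinite homogeneous set that does not compute a given non-computable set (Dzhafarov and Jockusch~\cite{DJ}), one that is not of PA degree (Liu~\cite{Liu}), and one that is not high (Monin and Patey~\cite{MP-pigeons}). Harrison-Trainor, Liu, and Lutz~\cite{HLL} proved the analogues of the first two results for infinite subsets of a set of positive lower density. On the positive side, there is a coloring for which every infinite set omitting a color computes a function diagonally non-computable relative to~$\emptyset'$ (see~\cite{Patey-open}).

The main test case has been the cohesiveness principle,~$\COH$. Cholak, Jockusch, and Slaman~\cite{CJS} decomposed Ramsey's theorem for pairs into~$\COH$ and a stable part, which amounts to the pigeonhole principle for~$\Delta^0_2$ colorings. Monin and Patey~\cite{MP-srt} showed that the homogeneous sets of a~$\Delta^0_2$ coloring cannot code~$\COH$, and so separated the stable part from the whole in~$\omega$-models. Whether arbitrary colorings can do so was asked in~\cite[Question~2.10]{Patey-open}, in~\cite{CDHP}, and in~\cite[Question~1.7]{DP}. Dzhafarov and Patey~\cite{DP} ruled this out for colorings hyperarithmetical in the instance, when only finitely many functionals may be used for decoding.

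We show that cohesiveness can be coded far more robustly than that question contemplates, while Ramsey's theorem for pairs cannot be coded even by homogeneous sets:
\begin{itemize}
\item there is a set of density~$1$ each of whose infinite subsets computes a p-cohesive set;
\item there is an~$f:\omega\to\omega$ such that every infinite set on which~$f$ omits a value computes a p-cohesive set;
\item there is a computable coloring of pairs with the same property, so the thin set and free set theorems for pairs, and the rainbow Ramsey theorem for triples, each imply~$\COH$ in~$\omega$-models;
\item there is a computable linear order~$L$ such that every finite coloring of~$\omega$ has an infinite homogeneous set computing no infinite monotone sequence in~$L$.
\end{itemize}
Reducing~$f$ modulo~$2$ answers the question above, but the point of the first two items is how little the oracle has to supply. In the second, it only excludes one value out of infinitely many. The last item separates Ramsey's theorem for pairs from the pigeonhole principle with no restriction on the complexity of the coloring or on the uniformity of the decoding.

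Our coding associates to each infinite set a closed class of linear orders, and colors pairs of orders. By a theorem of Galvin (see~\cite{Blass}), a continuous finite coloring of unordered pairs of reals is constant on some perfect set, so to realize every color we need to know more about these classes than that they are perfect. We show that, when the set computes no p-cohesive set, they contain certain product configurations. On these we count oscillations, an idea that comes from Todorcevic's work on partition relations~\cite{Todorcevic}. The negative result builds on the combinatorics of Liu~\cite{Liu} and of Monin and Patey~\cite{MP-srt}.

Section~\ref{S:def} contains definitions. In Section~\ref{S:imps} we describe the coding and derive the first three items from a lemma on oscillation, which is proved in Section~\ref{S:osc}. Section~\ref{S:nonimps}, which is independent of the previous two, establishes the last item.

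\section{Definitions}\label{S:def}

Our notation is that of Soare~\cite{Soare}. Sets are identified with their characteristic functions, and~$\preceq$ denotes the initial segment relation. A set~$A$ has \emph{density~$1$} if~$|A\cap[0,n)|/n\to1$. All~$\Pi^0_1$ classes are subclasses of Cantor space, or of a computably homeomorphic product. Thus projections of~$\Pi^0_1(X)$ classes are~$\Pi^0_1(X)$, and emptiness of such a class is uniformly~$X$-c.e.

\begin{definition}
Let~$f:[\omega]^n\to\omega$, and let~$H$ be infinite. Then~$H$ is
\begin{enumerate}
\item \emph{homogeneous} for~$f$ if~$f$ is constant on~$[H]^n$;
\item \emph{thin} for~$f$ if~$f([H]^n)\neq\omega$;
\item \emph{free} for~$f$ if~$f(F)\notin H\setminus F$ for all~$F\in[H]^n$;
\item a \emph{rainbow} for~$f$ if~$f$ is one-to-one on~$[H]^n$.
\end{enumerate}
We say~$H$ is \emph{cohesive} for a sequence of sets~$R_0,R_1,\ldots$ if for each~$i$, one of~$H\cap R_i$ and~$H\setminus R_i$ is finite. It is \emph{p-cohesive} if it is cohesive for the primitive recursive sets.
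\end{definition}

\noindent The problem~$\RT^n_k$ asks for a homogeneous set for a given~$f:[\omega]^n\to k$. The problems~$\TS^n$ and~$\FS^n$ ask for a thin and a free set, and~$\RRT^n_2$ asks for a rainbow for a coloring that uses no color more than twice. The problem~$\COH$ asks for a cohesive set for a given sequence, and~$\ADS$ for an infinite ascending or descending sequence in a given linear order on~$\omega$.

\begin{definition}
A problem~$\mathsf P$ is \emph{omnisciently computably reducible} to a problem~$\mathsf Q$, written~$\mathsf P\leq_\oc\mathsf Q$, if for each instance~$Z$ of~$\mathsf P$ there is an instance~$\widehat Z$ of~$\mathsf Q$ such that~$Z\oplus H$ computes a solution to~$Z$ whenever~$H$ is a solution to~$\widehat Z$. If~$\widehat Z$ can always be taken computable from~$Z$, then~$\mathsf P$ is \emph{computably reducible} to~$\mathsf Q$, written~$\mathsf P\leq_\cc\mathsf Q$.
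\end{definition}

\noindent Omniscient reductions were introduced in~\cite{MP-encod}. A partial oracle for a set~$A$ with infinite domain, in the sense of~\cite{DI}, computes an infinite subset of~$A$ or of its complement, and conversely. So~$\mathsf P\leq_\oc\RT^1_2$ says that each instance of~$\mathsf P$ can be solved from infinite information about a suitable set.

Throughout,~$d$ is the partial function with~$d(n)=\Phi^{\emptyset'}_n(n)$ when this converges to~$0$ or~$1$. A \emph{completion} of~$d$ is a total~$\{0,1\}$-valued extension of it. The set~$\emptyset''$ computes a completion, and~$\emptyset'$ does not. We use the following result, which relativizes to any oracle.

\begin{theorem}[Jockusch and Stephan {\cite[Theorem~2.1]{JS}}; see also~\cite{CJS}]\label{T:JS}
The following are equivalent for a set~$X$.
\begin{enumerate}
\item $X$ computes a p-cohesive set.
\item $X$ computes a cohesive set for each uniformly computable sequence.
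\item $X'$ computes a completion of~$d$.
\end{enumerate}
\end{theorem}

Let~$W_0,W_1,\ldots$ be the c.e.\ sets, enumerated so that~$W_{k,s}\subseteq[0,s)$. Let~$\Fin=\{k:W_k\text{ is finite}\}$, a~$\Sigma^0_2$-complete set, and let~$\Inf$ be its complement. For~$k\in\Fin$, let~$s_k$ be the least~$s$ with~$W_{k,s}=W_k$, and for~$k\in\Inf$ let~$s_k=\infty$. Note that the relation~$x<s_k$ is c.e.

By an \emph{order} we mean a linear order~$P$ on~$\omega$, regarded as a point of Cantor space.

\begin{definition}
\
\begin{enumerate}
\item Let~$s_{k,x}$ be the least~$s$ with~$W_{k,s}=W_{k,x}$. The order~$O_x$ arranges the numbers~$k$ according to the lexicographic order of the pairs~$(s_{k,x},k)$.
\item An order is \emph{admissible} if it has~$\Fin$ as an initial segment, arranged according to the lexicographic order of the pairs~$(s_k,k)$.
\item For an infinite set~$G$, let~$\mathcal L(G)$ be the class of orders each of whose neighborhoods contains~$O_x$ for infinitely many~$x\in G$.
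\end{enumerate}
\end{definition}

\noindent In other words,~$O_x$ lists the c.e.\ sets by how long ago they last changed. The orders~$O_x$ are uniformly computable. Since~$\lim_x s_{k,x}=s_k$, all members of~$\mathcal L(G)$ are admissible. This class is non-empty by compactness. It is~$\Pi^0_1(G')$, because it is~$\Pi^0_2(G)$ to say that a basic open set contains~$O_x$ for infinitely many~$x\in G$.

\section{Codings and implications}\label{S:imps}

The following is our main coding theorem.

\begin{theorem}\label{T:coding}
\
\begin{enumerate}
\item There is a~$\Pi^0_2$ set~$A$ of density~$1$ such that every infinite subset of~$A$ computes a p-cohesive set.
\item There is a~$\Delta^0_3$ function~$f:\omega\to\omega$ such that every thin set for~$f$ computes a p-cohesive set.
\item There is a computable~$f:[\omega]^2\to\omega$ such that every thin set for~$f$ computes a p-cohesive set.
\end{enumerate}
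\end{theorem}

\noindent In part~2,~$\Delta^0_3$ cannot be lowered to~$\Delta^0_2$. Indeed, by~\cite{MP-srt}, every~$\Delta^0_2$ set or its complement has an infinite subset that computes no p-cohesive set, and this can be applied to~$f^{-1}(0)$.

All three objects are obtained from one way of comparing two orders.

\begin{definition}
Let~$P$ and~$Q$ be orders, and let~$D\subseteq\omega$.
\begin{enumerate}
\item The \emph{segment} of~$P$ below~$k$ is the set~$P|k=\{\seq{i,j}:i\leq_Pj<_Pk\}$.
\item A number~$k\in D$ is a \emph{record} of~$P$ on~$D$ if~$k<_Pj$ for all~$j\in D$ with~$j<k$.
\item For finite~$D$ and~$x\leq\omega$, the word~$w_x(P,Q,D)$ has one letter for each~$k$ that is a record of both~$P$ and~$Q$ on~$D$, in increasing order of~$k$. The letter is~$+$,~$-$, or~$0$ according as~$(P|k)\res x$ is lexicographically greater than, less than, or equal to~$(Q|k)\res x$.
\item For a word~$u$, we let~$\des(u)$ be the number of places at which a~$+$ is immediately followed by a~$-$. We call~$u$ \emph{strict} if it contains no~$0$.
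\end{enumerate}
\end{definition}

\noindent Exchanging~$P$ and~$Q$ replaces the word~$u=w_x(P,Q,D)$ by the word~$-u$, in which~$+$ and~$-$ are exchanged. For finite~$x$, the word is computed from finitely many bits of~$P$ and~$Q$.

\begin{observation}\label{O:words}
\
\begin{enumerate}
\item Let~$n$ be a record of~$P$ on~$D$. The records~$k\geq n$ of~$P$ on~$D$ are exactly its records on~$D\cap[n,\infty)$. They, and the segments~$P|k$ below them, can be computed from~$n$,~$D$, and~$P|n$.
\item If~$n$ is a record of both~$P$ and~$Q$ on a finite set~$D$, then~$w_x(P,Q,D)$ is the concatenation of~$w_x(P,Q,D\cap[0,n))$ and~$w_x(P,Q,D\cap[n,\infty))$. The second factor depends on~$P$ and~$Q$ only through~$P|n$ and~$Q|n$.
\item If~$w_\omega(P,Q,D)$ is strict, then it equals~$w_x(\widetilde P,\widetilde Q,D)$ for all~$\widetilde P$ and~$\widetilde Q$ in suitable neighborhoods of~$P$ and~$Q$, and all sufficiently large~$x\leq\omega$.
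\end{enumerate}
\end{observation}

\begin{proof}
A number~$k>n$ in~$D$ is a record, on either set, if and only if~$k<_Pn$ and no~$j\in D$ with~$n<j<k$ satisfies~$j<_Pk$. This can be read off from~$P|n$, as can~$P|k$ when~$k<_Pn$. This proves part~1, and part~2 follows. For part~3, finitely many bits of~$P$ and~$Q$ determine the common records~$k$ and the sets~$P|k$ and~$Q|k$ up to their first difference.
\end{proof}

For numbers~$m$ and~$x$ and an order~$P$, put
\[
D_{m,x}=\{k:m\leq k\leq x<s_k\}
\qquad\text{and}\qquad
\osc(P,m,x)=\des\big(w_x(P,O_x,D_{m,x})\big).
\]
The latter is computed, with the help of~$\emptyset'$, from finitely many bits of~$P$. The combinatorial content of Theorem~\ref{T:coding} is in the next lemma, whose proof we postpone to Section~\ref{S:osc}.

\begin{lemma}\label{L:osc}
Suppose~$X$ computes an infinite set~$G$ but no p-cohesive set. Let~$\mathcal C\subseteq\mathcal L(G)$ be a non-empty~$\Pi^0_1(X')$ class, let~$m\in\Inf$, and let~$K\geq1$. Then for infinitely many~$x\in G$, the numbers~$\osc(P,m,x)$ with~$P\in\mathcal C$ represent all residues modulo~$K$.
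\end{lemma}

For~$m\in\Fin$ the behavior is the opposite. Suppose~$x<s_m$. If~$m\leq x$ then~$m=\min D_{m,x}$ is a record of every order on~$D_{m,x}$, so~$\osc(P,m,x)$ depends on~$P$ only through~$P|m$. If~$m>x$ then~$\osc(P,m,x)=0$. In either case the value is the same for all admissible~$P$, and we denote it by~$g(m,x)$. This function is partial~$\emptyset'$-computable: for~$m\in\Fin$, the oracle~$\emptyset'$ can find~$s_m$, then decide which~$k$ have~$s_k\leq s_m$, and so compute~$P|m$. In the manner of Dekker's deficiency stages~\cite{Dekker}, let
\[
\mu(x)=\min\{m\in\Fin:x<s_m\}
\qquad\text{and}\qquad
g(x)=g(\mu(x),x).
\]
Both functions are total and~$\emptyset''$-computable, and~$\lim_x\mu(x)=\infty$.

\begin{proposition}\label{P:avoid}
Suppose~$X$ computes an infinite set~$G$ and a function~$r$ such that
\[
r(x)\not\equiv g(x)\pmod{2^{\mu(x)}}
\]
for all~$x\in G$. Then~$X$ computes a p-cohesive set.
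\end{proposition}

\begin{proof}
Suppose not. For numbers~$m$ and~$\ell$, let~$\mathcal C_{m,\ell}$ be the class of~$P\in\mathcal L(G)$ such that~$\osc(P,m,x)\not\equiv r(x)\pmod{2^m}$ for all~$x\in G$ with~$\ell\leq x<s_m$. These classes are uniformly~$\Pi^0_1(X')$. If~$m\in\Inf$, then~$\mathcal C_{m,\ell}$ is empty for every~$\ell$, by Lemma~\ref{L:osc}.

We compute~$\Fin$ from~$X'$ by recursion. Given~$\Fin\res m$, use~$\emptyset'$ to find an~$\ell$ with~$\ell\geq s_k$ for all~$k<m$ in~$\Fin$. If~$m\in\Fin$, then~$\mu(x)=m$ whenever~$\ell\leq x<s_m$, and hence~$\mathcal C_{m,\ell}=\mathcal L(G)\neq\emptyset$. So exactly one of the statements~$m\in\Fin$ and~$\mathcal C_{m,\ell}=\emptyset$ is true. Both are~$X'$-c.e., so we can find out which. Thus~$\emptyset''\leq_TX'$, contrary to Theorem~\ref{T:JS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:coding}]
\

\medskip
\noindent\emph{Part~1.} Let~$A$ consist of the numbers~$2^x+y$ with~$y<2^x$ such that
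\[
y\not\equiv g(m,x)\pmod{2^m}\quad\text{for every } m\in\Fin \text{ with } x<s_m.
\]
The complement of~$A$ is c.e.\ in~$\emptyset'$. Fix~$x$. Only numbers~$m\geq\mu(x)$ exclude any~$y$. Each~$m\leq x$ excludes at most~$2^{x-m}$ values, and the numbers~$m>x$ exclude only~$y=0$. So the fraction of~$[2^x,2^{x+1})$ missing from~$A$ is at most~$2^{1-\mu(x)}+2^{-x}$. This tends to~$0$, and therefore~$A$ has density~$1$.

Given an infinite~$X\subseteq A$, let~$G$ be the set of~$x$ such that~$X$ meets~$[2^x,2^{x+1})$. For~$x\in G$, let~$r(x)$ be the least~$y$ with~$2^x+y\in X$. Now apply Proposition~\ref{P:avoid}.

\medskip
\noindent\emph{Part~2.} Let~$\nu(z)$ be the exponent of~$2$ in~$z+1$, so that~$\nu(z)=i$ if and only if~$z\equiv2^i-1\pmod{2^{i+1}}$. Put~$f(x)=\nu(g(x))$. Suppose~$f$ omits the value~$i$ on an infinite set~$G$. After removing finitely many elements we have~$\mu(x)>i$ on~$G$, and Proposition~\ref{P:avoid} applies with~$X=G$ and~$r(x)=2^i-1$.

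\medskip
\noindent\emph{Part~3.} Fix~$m\in\Inf$. For~$x<y$, let~$D_{m,x,y}=\{k:m\leq k\leq x,~W_{k,x}\neq W_{k,y}\}$ and
\[
f(x,y)=\nu\big(\des(w_x(O_y,O_x,D_{m,x,y}))\big).
\]
This coloring is computable. Suppose it omits~$i$ on an infinite set~$G$, and let~$x\in G$ and~$P\in\mathcal L(G)$. Choose~$y\in G$ so large that~$y>x$ and~$D_{m,x,y}=D_{m,x}$, and with~$O_y$ so close to~$P$ that~$\osc(O_y,m,x)=\osc(P,m,x)$. Then~$\nu(\osc(P,m,x))=f(x,y)\neq i$. So the conclusion of Lemma~\ref{L:osc} fails for~$X=G$,~$\mathcal C=\mathcal L(G)$, and~$K=2^{i+1}$. Hence~$G$ computes a p-cohesive set.
\end{proof}

\begin{corollary}\label{C:imps}
We have~$\COH\leq_\oc\TS^1$, and~$\COH$ is computably reducible to each of~$\TS^2$,~$\FS^2$, and~$\RRT^3_2$. In particular, every~$\omega$-model of~$\RCA_0$ that satisfies one of the last three principles satisfies~$\COH$.
\end{corollary}

\begin{proof}
The proofs of Theorem~\ref{T:coding} and Lemma~\ref{L:osc} relativize to any instance~$Z$ of~$\COH$, with~$W_k^Z$ in place of~$W_k$ and with all oracles joined with~$Z$. By the relativization of Theorem~\ref{T:JS}, this gives the claims about~$\TS^1$ and~$\TS^2$.

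The rest follows from known reductions~\cite{CGHJ,Patey-rainbow}, which we recall. Let~$f:[\omega]^2\to\omega$. If~$H$ is free for~$f$ and~$a\in H$, then~$f$ omits~$a$ on~$H\setminus\{a\}$. Next, for~$a<x<y$, let~$h(a,x,y)=\seq{b,x,y}$ if~$f(x,y)=\seq{a,b}$ with~$a<b<x$, and let~$h(a,x,y)=\seq{a,x,y}$ otherwise. Then~$h$ uses no color more than twice. If~$a<b$ belong to a rainbow~$H$ for~$h$, then~$f$ omits~$\seq{a,b}$ on~$H\cap(b,\infty)$.
\end{proof}

\noindent Our proofs use induction freely, and we do not claim that these implications are provable in~$\RCA_0$.

\section{Oscillation of limit orders}\label{S:osc}

We now prove Lemma~\ref{L:osc}. Fix~$X$,~$G$,~$\mathcal C$,~$m$, and~$K$ as in its statement, and let~$I=\Inf\cap[m,\infty)$. In this section, records are records on~$I$ unless we say otherwise. We abbreviate~$w_\omega(P,Q,I\cap[n,n'))$ by~$w[n,n')(P,Q)$. The set~$I$ is not available to~$X'$, but each class we define mentions only a finite part of it.

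The hypothesis on~$X$ enters in two ways. One is that~$\emptyset''\nleq_TX'$. The other is the following.

\begin{lemma}\label{L:segment}
If~$P$ is admissible and~$n\in\Inf$, then~$P|n\nleq_TX'$.
\end{lemma}

\begin{proof}
Choose computable functions~$k_0$ and~$k_1$ such that~$k_j(e)\in\Fin$ if and only if~$d(e)\downarrow=j$. Let~$h(e)=0$ if~$k_0(e)<_Pn$ and~$k_0(e)<_Pk_1(e)$, and let~$h(e)=1$ otherwise. Then~$h\leq_TP|n$. As~$\Fin$ is an initial segment of~$P$ not containing~$n$, the function~$h$ is a completion of~$d$. Now apply Theorem~\ref{T:JS}.
\end{proof}

\begin{definition}
Let~$n\in I$. A tuple of orders \emph{merges} at~$n$ if~$n$ is a record of each of its entries and all its entries have the same segment below~$n$. For such a tuple~$T$, we write~$T|n$ for this segment. A \emph{bundle} at~$n$ is a non-empty~$\Pi^0_1(X')$ class of tuples of some fixed length, all of which have their entries in~$\mathcal C$ and merge at~$n$.
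\end{definition}

The next lemma lets us take two copies of a bundle, separate them, and have them merge again further on.

\begin{lemma}\label{L:double}
Let~$\mathcal B$ be a bundle at~$n$. There are a number~$n'>n$ in~$I$, a bundle~$\mathcal B'\subseteq\mathcal B\times\mathcal B$ at~$n'$, and a non-empty strict word~$t$, such that
\[
w[n,n')(P,Q)=t
\]
whenever~$P$ is an entry in the first half of a member of~$\mathcal B'$, and~$Q$ is an entry in the second half of a possibly different member.
\end{lemma}

\begin{proof}
If~$T|n$ were the same for all~$T\in\mathcal B$, then~$X'$ would compute it by compactness, contrary to Lemma~\ref{L:segment}. So there is a position at which two of these segments differ. Let~$\mathcal D$ be the non-empty~$\Pi^0_1(X')$ class of pairs~$(T,T')\in\mathcal B\times\mathcal B$ such that~$T|n$ and~$T'|n$ differ at that position.

For each~$k$, let~$\mathcal D_k$ consist of the pairs in~$\mathcal D$ all of whose entries~$P$ satisfy~$k<_Pn$ and have the same segment~$P|k$. These classes are uniformly~$\Pi^0_1(X')$. If~$k\in\Fin$ then~$\mathcal D_k=\mathcal D$, since all entries are admissible. Thus~$\{k:\mathcal D_k=\emptyset\}$ is an~$X'$-c.e.\ subset of~$\Inf$. If it contained~$I$, then~$\Inf$ would be~$X'$-c.e., and we would have~$\emptyset''\leq_TX'$. So we can fix~$k\in I$ and~$(T,T')\in\mathcal D_k$.

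Let~$k^*$ be the least number in~$I$ with~$k^*\leq_Pk$. This does not depend on the entry~$P$ of~$(T,T')$. Every~$j<k^*$ in~$I$ has~$k^*\leq_Pk<_Pj$, so~$k^*$ is a record of each entry, and~$(T,T')$ merges at~$k^*$. Also~$k^*>n$, because~$k^*<_Pn$ and~$n$ is a record. Hence there is a least~$n'>n$ at which~$(T,T')$ merges.

Let~$t=w[n,n')(P,Q)$ for entries~$P$ of~$T$ and~$Q$ of~$T'$. By Observation~\ref{O:words}, this does not depend on the choice of entries. It has a first letter, corresponding to~$n$, which is not~$0$ since~$T|n\neq T'|n$. If a later letter were~$0$, then by Observation~\ref{O:words}(1) the whole of~$(T,T')$ would merge at the corresponding record, contrary to the choice of~$n'$. So~$t$ is strict.

By Observation~\ref{O:words}(3), there are clopen neighborhoods~$\mathcal N$ of~$T$ and~$\mathcal N'$ of~$T'$ such that~$w[n,n')(P,Q)=t$ for all entries~$P$ of tuples in~$\mathcal N$ and~$Q$ of tuples in~$\mathcal N'$. Let~$\mathcal B'$ consist of the pairs in~$(\mathcal B\cap\mathcal N)\times(\mathcal B\cap\mathcal N')$ that merge at~$n'$.
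\end{proof}

\begin{definition}
A \emph{configuration} is a bundle~$\mathcal B$ at some~$n$, consisting of tuples~$(Q,P_1,\ldots,P_p)$, together with strict words~$u_1,\ldots,u_p$ such that:
\begin{itemize}
\item the words~$u_i$ all end with the same letter, or are all empty;
\item $w[m,n)(P_i,\widetilde Q)=u_i$ for each~$i$ and any two members~$(Q,P_1,\ldots,P_p)$ and~$(\widetilde Q,\widetilde P_1,\ldots,\widetilde P_p)$ of~$\mathcal B$.
\end{itemize}
Its \emph{residue set} is the set of residues of~$\des(u_1),\ldots,\des(u_p)$ modulo~$K$.
\end{definition}

\noindent We think of~$Q$ as the point from which the~$P_i$ are viewed. We have no control over the words produced by Lemma~\ref{L:double}. What we can choose is the copy from which~$Q$ is taken, and this turns out to be enough.

\begin{lemma}\label{L:grow}
If a configuration has residue set~$S\neq\mathbb Z/K\mathbb Z$, then there is a configuration whose residue set has more elements than~$S$.
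\end{lemma}

\begin{proof}
Let the given configuration consist of~$\mathcal B$, at~$n$, and~$u_1,\ldots,u_p$. Three applications of Lemma~\ref{L:double} give bundles
\[
\mathcal B_1\subseteq\mathcal B\times\mathcal B,\qquad
\mathcal B_2\subseteq\mathcal B_1\times\mathcal B_1,\qquad
\mathcal B_3\subseteq\mathcal B_2\times\mathcal B_2
\]
at numbers~$n_1<n_2<n_3$, with words~$t_1$,~$t_2$,~$t_3$. Fix a member of~$\mathcal B_3$. It consists of eight members~$T_{abc}$ of~$\mathcal B$, where~$a,b,c\in\{0,1\}$ indicate the half taken in the first, second, and third application. Each entry has~$n$,~$n_1$,~$n_2$, and~$n_3$ among its records. We write~$\bar a$ for~$1-a$.

The segment below~$n_1$ of an entry of~$T_{abc}$ depends only on~$b$ and~$c$. Call it~$E_{bc}$. The segment below~$n_2$ depends only on~$c$, and it is different for the two values of~$c$, because~$t_3$ is strict. In particular~$E_{00}\neq E_{01}$, by Observation~\ref{O:words}(1). The first letter of~$t_2$ shows that~$E_{00}$ and~$E_{01}$ lie lexicographically on the same side of both~$E_{10}$ and~$E_{11}$. So we can fix~$c$ such that
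\begin{equation}\label{E:between}
E_{0c}\text{ lies strictly between }E_{0\bar c}\text{ and }E_{1\bar c}.
\end{equation}

For~$b\in\{0,1\}$, let~$v_b=w[n_1,n_3)(P,Q)$, where~$P$ is an entry of~$T_{0b\bar c}$ or~$T_{1b\bar c}$, and~$Q$ is an entry of~$T_{00c}$ or~$T_{10c}$. This word depends only on~$E_{b\bar c}$ and~$E_{0c}$. It is the concatenation of~$w[n_1,n_2)(P,Q)$ and~$\pm t_3$, where the sign depends only on~$c$. The first factor is strict, since~$P|k=Q|k$ at a common record~$k<n_2$ would imply~$P|n_2=Q|n_2$. Thus~$v_0$ and~$v_1$ are strict and end with the same letter. By~\eqref{E:between}, they begin with opposite letters.

For~$a\in\{0,1\}$, form a tuple of length~$2p+1$ by taking the entry~$Q$ from~$T_{a0c}$, and the entries~$P_1,\ldots,P_p$ from each of~$T_{\bar a0\bar c}$ and~$T_{\bar a1\bar c}$. If~$P_i$ comes from~$T_{\bar ab\bar c}$, then
\[
w[m,n_3)(P_i,Q)=u_i\,t^a\,v_b,\qquad\text{where } t^1=t_1\text{ and } t^0=-t_1.
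\]
These~$2p$ words are strict and end with the same letter. Since the~$u_i$ have a common last letter or are empty, the residues of~$\des(u_it^av_b)$ form a translate of~$S\cup(S+\Delta_a)$, where
\[
\Delta_a=\des(t^av_1)-\des(t^av_0).
\]
Exactly one of~$t^0$ and~$t^1$ ends with~$+$, and exactly one of~$v_0$ and~$v_1$ begins with~$-$. Therefore~$|\Delta_0-\Delta_1|=1$. A non-empty proper subset of~$\mathbb Z/K\mathbb Z$ is not invariant under adding~$1$, so we can fix~$a$ with~$S+\Delta_a\neq S$. Then~$S\cup(S+\Delta_a)$ is larger than~$S$.

Finally, project~$\mathcal B_3$ onto the~$2p+1$ coordinates chosen for this~$a$, and intersect with a small clopen neighborhood of the tuple just formed. By Observation~\ref{O:words}(3), the result is a configuration at~$n_3$ with the words~$u_it^av_b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:osc}]
As~$m=\min I$ is a record of every order, the class~$\{(P,P):P\in\mathcal C\}$ with the empty word is a configuration at~$m$. By Lemma~\ref{L:grow}, there is a configuration, at some~$n$ and with words~$u_1,\ldots,u_p$, whose residue set is~$\mathbb Z/K\mathbb Z$. Fix a member~$(Q,P_1,\ldots,P_p)$ of it.

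For all large~$x$ we have~$D_{m,x}\cap[0,n]=I\cap[0,n]$. Since~$Q\in\mathcal L(G)$, there are infinitely many such~$x\in G$ for which, in addition,~$n$ is a record of~$O_x$ and
\[
w_x(P_i,O_x,I\cap[m,n))=u_i\quad\text{for all } i.
\]
Fix one. The~$P_i$ have the same segment below~$n$, so Observation~\ref{O:words}(2) gives a single word~$v$ with~$w_x(P_i,O_x,D_{m,x})=u_iv$ for all~$i$. Hence~$\osc(P_i,m,x)-\des(u_i)$ does not depend on~$i$, and the numbers~$\osc(P_i,m,x)$ represent all residues modulo~$K$.
\end{proof}

\section{Non-implications}\label{S:nonimps}

By Theorem~\ref{T:JS}, the codings of Section~\ref{S:imps} put a completion of~$d$ below the jump of every solution. In this section we show that Turing reducibility cannot be replaced here by truth-table reducibility, even if we ask for homogeneous rather than thin sets.

\begin{theorem}\label{T:tt}
Every finite coloring of~$\omega$ has an infinite homogeneous set~$G$ such that no completion of~$d$ is truth-table reducible to~$G'$.
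\end{theorem}

\noindent This distinction is what separates~$\COH$ from Ramsey's theorem for pairs.

\begin{corollary}\label{C:ads}
There is a computable linear order~$L$ such that every finite coloring of~$\omega$ has an infinite homogeneous set computing no infinite ascending or descending sequence in~$L$. Hence~$\ADS\nleq_\oc\RT^1_l$ and~$\RT^2_2\nleq_\oc\RT^1_l$ for every~$l$. For~$n,m\geq1$ and~$k,l\geq2$, we have
\[
\RT^n_k\leq_\oc\RT^m_l\iff n=1\text{ or }m\geq2.
\]
\end{corollary}

\begin{proof}
Let~$q_0,q_1,\ldots\in2^\omega$ be uniformly computable, with~$q_x(e)=0$ for~$e\geq x$ and~$\lim_xq_x(e)=d(e)$ for~$e\in\dom d$. Let~$L$ order the numbers~$x$ by the lexicographic order of the~$q_x$, breaking ties by size. Suppose~$G$ computes an infinite ascending sequence in~$L$. Along this sequence the~$q_x$ are non-decreasing, so they converge to a completion~$h$ of~$d$. Now~$h\res e$ is the greatest of the~$2^e$ strings of length~$e$ that occurs as~$q_x\res e$ for some~$x$ in the sequence, and whether a given string occurs is a~$\Sigma^0_1(G)$ question. So~$h\leq_{tt}G'$. Descending sequences are symmetric, and the first claim follows from Theorem~\ref{T:tt}.

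Coloring an increasing tuple by whether its first two entries are increasing in~$L$ shows that~$\RT^n_k\nleq_\oc\RT^1_l$ for~$n\geq2$. The remaining cases are well known. An instance of~$\RT^1_k$ computes a solution to itself. Any instance~$Z$ of~$\RT^n_k$ has a solution arithmetical in~$Z$ (Jockusch~\cite{Jockusch}), so there is an increasing function~$p$ such that~$Z$ together with any function above~$p$ computes a solution. For~$m\geq2$, color~$x_1<\cdots<x_m$ by whether~$x_2>p(x_1)$. Every homogeneous set for this coloring computes a function above~$p$.
\end{proof}

Call a function~$\psi:\omega\times2^{<\omega}\to2$ \emph{convergent} if~$\lim_s\psi(n,Y\res s)$ exists for every~$n$ and every set~$Y$. To each truth-table functional~$\Theta$ there corresponds a computable convergent~$\psi$ whose limit is~$\Theta^{Y'}(n)$: we evaluate the truth table on the approximation to~$Y'$ given by~$Y\res s$. Convergence on all oracles is the only property of truth-table reductions we shall need.

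\begin{definition}
Fix convergent functions~$\psi_0,\ldots,\psi_{c-1}$.
\begin{enumerate}
\item A \emph{demand} is a tuple~$(a,\tau,n,j)$ with~$a<c$,~$\tau\in2^{<\omega}$,~$n\in\omega$, and~$j<2$.
\item A set~$Y$ \emph{meets} this demand if~$\psi_a(n,\tau')=j$ for some~$\tau'\succeq\tau$ such that every~$i\geq|\tau|$ with~$\tau'(i)=1$ belongs to~$Y$. Otherwise,~$Y$ \emph{fails} it.
\item For a coloring~$z:\omega\to c$ and a partial~$\{0,1\}$-valued function~$v$, let~$\Dem(z,v)$ be the set of demands~$(a,\tau,n,v(n))$ such that~$n\in\dom v$ and~$z(i)=a$ whenever~$\tau(i)=1$.
\end{enumerate}
\end{definition}

By the low basis theorem~\cite{JSoare}, we can fix a Scott set~$\mathcal M$ of low sets. That is,~$\mathcal M$ is a Turing ideal of low sets that contains a member of every non-empty class that is~$\Pi^0_1$ relative to one of its elements.

\begin{lemma}\label{L:step}
Let~$\psi_0,\ldots,\psi_{c-1}\in\mathcal M$ be convergent, and let~$A:\omega\to c$ be arbitrary. Then some infinite~$Y\in\mathcal M$ fails some demand in~$\Dem(A,d)$.
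\end{lemma}

Before proving this, we derive the theorem from it, using the forcing of~\cite{CJS,DJ}.

\begin{proof}[Proof of Theorem~\ref{T:tt}]
Let~$A$ be the coloring. Choose an infinite~$X_0\in\mathcal M$ on which~$A$ uses as few colors as possible, and name these colors~$0,\ldots,c-1$. Then each of them occurs on every infinite subset of~$X_0$ in~$\mathcal M$.

A condition is a tuple~$(F_0,\ldots,F_{c-1},X)$, where~$F_a$ is a finite subset of~$A^{-1}(a)$, and~$X\in\mathcal M$ is an infinite subset of~$X_0$ lying above all the~$F_a$. We extend a condition by adding elements of~$X$ to the~$F_a$ and shrinking~$X$. By the choice of~$X_0$, each~$F_a$ can always be enlarged.

Let a condition and computable convergent functions~$\psi_0,\ldots,\psi_{c-1}$ be given, and write~$X=\{x_0<x_1<\cdots\}$. For a string~$\tau$, let~$\tau^a$ be the characteristic string of length~$x_{|\tau|}$ of the set~$F_a\cup\{x_i:\tau(i)=1\}$. The functions~$(n,\tau)\mapsto\psi_a(n,\tau^a)$ are convergent and belong to~$\mathcal M$. Apply Lemma~\ref{L:step} to them and to the coloring~$i\mapsto A(x_i)$, obtaining a set~$Y$ and a demand~$(a,\tau,n,d(n))$. Add~$\{x_i:\tau(i)=1\}$ to~$F_a$, and replace~$X$ by~$\{x_i:i\in Y,~i\geq|\tau|\}$. For the new condition, every~$G$ with~$F_a\subseteq G\subseteq F_a\cup X$ satisfies~$\lim_s\psi_a(n,G\res s)\neq d(n)$.

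Build a sequence of conditions in which this step is carried out for every~$c$-tuple of truth-table functionals, and in which each~$F_a$ grows infinitely often. Let~$G_a$ be the union of the sets~$F_a$. If for each~$a$ some truth-table functional~$\Theta_a$ produced a completion of~$d$ from~$G_a'$, we would contradict the step for~$(\Theta_0,\ldots,\Theta_{c-1})$. So one of the~$G_a$ is as required.
\end{proof}

It remains to prove Lemma~\ref{L:step}. We fix~$\psi_0,\ldots,\psi_{c-1}$ and~$A$, and assume for the rest of the proof that the conclusion fails. Our aim is to find a set on which some~$\psi_a$ does not converge.

For a set~$J$ of demands, let~$\mathcal I(J)$ be the ideal on~$\omega$ generated by the finite sets and the sets that fail some demand in~$J$. Call~$J$ \emph{proper} if~$\omega\notin\mathcal I(J)$. (These ideals are dual to the largeness classes of~\cite{MP-pigeons,MP-srt}.) Thus~$J$ is improper if and only if there are a number~$N$ and demands~$e_1,\ldots,e_p\in J$, with repetitions allowed, such that the class
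\begin{equation}\label{E:cover}
\{(Y_1,\ldots,Y_p):Y_1\cup\cdots\cup Y_p\supseteq[N,\infty)\text{ and each } Y_i\text{ fails } e_i\}
\end{equation}
is non-empty. This class is uniformly~$\Pi^0_1$ in the join of the~$\psi_a$, which is low. We draw two conclusions.
\begin{enumerate}
\item[(P1)] The proper sets of demands form a~$\Pi^0_1(\emptyset')$ class, and a set is proper if and only if all its finite subsets are.
\item[(P2)] If~$J$ is proper, then so is~$J\cup\Dem(A,d)$.
\end{enumerate}
For~(P2), a non-empty class~\eqref{E:cover} for~$J\cup\Dem(A,d)$ has a member in~$\mathcal M$. By our assumption, those~$Y_i$ that fail a demand in~$\Dem(A,d)$ are finite. Discarding them and increasing~$N$ shows that~$J$ is improper.

The next lemma replaces~$A$ by a family of colorings that make conflicting demands. The choice of~$n_r$ in its proof is Liu's argument~\cite{Liu}, relative to~$\emptyset'$ as in~\cite{MP-srt}. We iterate it, and use~(P2) to introduce a fresh coloring at each step. We write~$n\mapsto j$ for the function with domain~$\{n\}$ and value~$j$.

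\begin{lemma}\label{L:family}
There are numbers~$n_0,n_1,\ldots$, colorings~$z_{k,\rho}:\omega\to c$ for~$k\in\omega$ and~$\rho\in2^\omega$, and proper sets~$J_\theta$ for~$\theta\in2^{<\omega}$, such that:
\begin{enumerate}
\item $z_{k,\rho}$ is continuous in~$\rho$ and does not depend on~$\rho\res k$;
\item $J_\theta\subseteq J_{\theta'}$ whenever~$\theta\preceq\theta'$;
\item $\Dem(z_{k,\rho},n_i\mapsto\rho(i))\subseteq\bigcup_rJ_{\rho\res r}$ whenever~$i\geq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{$r$-system} is a family~$z=(z_{k,\theta}:k<r,~\theta\in2^r)$ of colorings in which~$z_{k,\theta}$ does not depend on~$\theta\res k$. Once~$n_0,\ldots,n_{r-1}$ are chosen, put
\[
J_\theta(z)=\bigcup_{k<r}\Dem(z_{k,\theta},d)\ \cup\bigcup_{k\leq i<r}\Dem(z_{k,\theta},n_i\mapsto\theta(i)).
\]

\medskip
\noindent\emph{Construction.} We define non-empty~$\Pi^0_1(\emptyset')$ classes~$\mathcal P_r$ of~$r$-systems~$z$ for which all the~$J_\theta(z)$ are proper. Let~$\mathcal P_0$ consist of the empty system.

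Given~$\mathcal P_r$, consider the pairs~$(z,y)$ such that~$z\in\mathcal P_r$,~$y:\omega\to c$, and~$J_\theta(z)\cup\Dem(y,d)$ is proper for all~$\theta\in2^r$. These sets of demands are uniformly c.e.\ in~$z\oplus y\oplus\emptyset'$, so by~(P1) the pairs form a~$\Pi^0_1(\emptyset')$ class. It is non-empty, since by~(P2) we may take~$y=A$. For such a pair, write~$z_{r,\theta}=y$ for every~$\theta\in2^r$. Pass to a non-empty subclass~$\mathcal Q_r$ by fixing the strings
\[
\zeta_{k,\theta}=z_{k,\theta}\res r\qquad(k\leq r,~\theta\in2^r).
\]

Let~$\mathcal Q_r(n,j)$ be the class of pairs in~$\mathcal Q_r$ such that, for all~$\theta\in2^r$, the set
\begin{equation}\label{E:next}
J_\theta(z)\cup\Dem(y,d)\cup\bigcup_{k\leq r}\Dem(z_{k,\theta},n\mapsto j)
\end{equation}
is proper. These classes are~$\Pi^0_1(\emptyset')$ uniformly in~$n$ and~$j$. If~$d(n)=j$, the last term of~\eqref{E:next} adds nothing, so~$\mathcal Q_r(n,j)=\mathcal Q_r\neq\emptyset$. It follows that there is an~$n_r$ such that~$\mathcal Q_r(n_r,0)$ and~$\mathcal Q_r(n_r,1)$ are both non-empty. Otherwise~$\emptyset'$ could compute a completion of~$d$ by searching, on input~$n$, for a~$j$ with~$\mathcal Q_r(n,j)=\emptyset$ and returning~$1-j$.

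Let~$\mathcal P_{r+1}$ be the product of these two classes. More precisely, an~$(r+1)$-system~$z$ is in~$\mathcal P_{r+1}$ if for each~$j<2$, the family~$(z_{k,\theta j}:k\leq r,~\theta\in2^r)$ belongs to~$\mathcal Q_r(n_r,j)$. Then~$J_{\theta j}(z)$ is the set~\eqref{E:next} for that family, and so is proper.

\medskip
\noindent\emph{Verification.} For~$k\leq|\theta|$, the string~$\zeta_{k,\theta}$ does not depend on~$\theta\res k$, and~$\zeta_{k,\theta}\preceq\zeta_{k,\theta j}$. So~$z_{k,\rho}=\bigcup_{r\geq k}\zeta_{k,\rho\res r}$ satisfies property~1. For~$\theta\in2^r$, let~$J_\theta$ consist of the demands~$(a,\tau,n_i,\theta(i))$ such that~$i<r$,~$|\tau|\leq r$, and for some~$k\leq i$ the string~$\zeta_{k,\theta}$ has value~$a$ wherever~$\tau$ has value~$1$. This set is contained in~$J_\theta(z)$ for any~$(z,y)\in\mathcal Q_r$, so it is proper. Properties~2 and~3 are immediate.
\end{proof}

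By Zorn's lemma, fix a maximal family of proper ideals~$\mathcal I_\theta\supseteq\mathcal I(J_\theta)$ subject to~$\mathcal I_\theta\subseteq\mathcal I_{\theta'}$ for~$\theta\preceq\theta'$. Say that a set is \emph{large at~$\theta$} if its complement is in~$\mathcal I_\theta$. The sets large at~$\theta$ are closed under intersection, remain large at all extensions of~$\theta$, and meet every demand in~$J_\theta$.

If a set belongs to no~$\mathcal I_{\theta'}$ with~$\theta'\succeq\theta$, then its complement can be added to all these ideals without making any of them improper. By maximality, the set is then large at~$\theta$. It follows that for every finite coloring and every~$\theta$, some color class is large at some extension of~$\theta$. For otherwise, by extending~$\theta$ once for each color, we could put all the color classes into one proper ideal.

\begin{definition}
Write~$Z^a_{k,\rho}=z_{k,\rho}^{-1}(a)$.
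\begin{enumerate}
\item A pair of strings~$(\pi,\theta)$ is \emph{$(k,a)$-good} if for all~$\pi_1\succeq\pi$ and~$\theta_1\succeq\theta$ there are~$\rho\succ\pi_1$ in~$2^\omega$ and~$\theta_2\succeq\theta_1$ such that~$Z^a_{k,\rho}$ is large at~$\theta_2$.
\item A string~$\pi$ is \emph{$(k,a)$-diagonal} if for each~$\pi_1\succeq\pi$, the pair~$(\pi_1,\pi_1)$ has a~$(k,a)$-good extension.
\end{enumerate}
\end{definition}

\noindent Here pairs are extended coordinatewise. Both properties pass to extensions. For each~$k$, every pair has an extension that is~$(k,a)$-good for some~$a$. Otherwise, extending once for each color, we would reach a pair~$(\pi_1,\theta_1)$ such that for~$\rho\succ\pi_1$, no color class of~$z_{k,\rho}$ is large at any extension of~$\theta_1$. By the same argument, every string has an extension that is~$(k,a)$-diagonal for some~$a$.

\begin{lemma}\label{L:cross}
There are a color~$a$, numbers~$k$ and~$k'$, and strings~$\pi$ and~$\pi'$ such that:
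\begin{itemize}
\item $\pi$ is~$(k,a)$-diagonal and~$(\pi,\pi')$ is~$(k,a)$-good;
\item $\pi'$ is~$(k',a)$-diagonal and~$(\pi',\pi)$ is~$(k',a)$-good.
\end{itemize}
\end{lemma}

\begin{proof}
For each~$k$, by treating the strings of length~$k$ one after another, we find a single string~$\lambda_k$ and a map~$e_k:2^k\to c$ such that~$\theta\lambda_k$ is~$(k,e_k(\theta))$-diagonal for all~$\theta\in2^k$.

Fix a non-principal ultrafilter on~$\omega$. Let~$C(\theta)$ be the set of colors~$a$ such that, for a set of~$k$ in the ultrafilter,~$e_k$ takes the value~$a$ on some extension of~$\theta$. This set is non-empty, and it can only shrink as~$\theta$ is extended. Choose~$\theta_*$ with~$C(\theta_*)$ minimal, and let~$a\in C(\theta_*)$. Then any two extensions of~$\theta_*$ have extensions of a common length~$k$ on both of which~$e_k$ takes the value~$a$.

Choose~$k$ and~$\theta\succeq\theta_*$ of length~$k$ with~$e_k(\theta)=a$. As~$\theta\lambda_k$ is~$(k,a)$-diagonal, it has extensions~$\alpha$ and~$\alpha'$ such that~$(\alpha,\alpha')$ is~$(k,a)$-good. Choose~$k'$, and strings~$\beta\succeq\alpha$ and~$\beta'\succeq\alpha'$ of length~$k'$, with~$e_{k'}(\beta)=e_{k'}(\beta')=a$. Write~$\lambda=\lambda_{k'}$. Both~$\beta\lambda$ and~$\beta'\lambda$ are~$(k',a)$-diagonal. In particular, there is a~$(k',a)$-good pair of the form~$(\beta\lambda\gamma',\beta\lambda\gamma)$. Since~$z_{k',\rho}$ does not depend on~$\rho\res k'$, the pair~$(\beta'\lambda\gamma',\beta\lambda\gamma)$ is also~$(k',a)$-good. Now take~$\pi=\beta\lambda\gamma$ and~$\pi'=\beta'\lambda\gamma'$.
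\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:step}]
Fix~$a$,~$k$,~$k'$,~$\pi$, and~$\pi'$ as in Lemma~\ref{L:cross}. By extending the two strings, we may assume that~$\pi(i)=0$ and~$\pi'(i)=1$ for some~$i\geq k,k'$. Let~$n=n_i$.

We build increasing sequences of strings~$\tau_s$,~$\pi_s$, and~$\pi'_s$, starting from the empty string,~$\pi$, and~$\pi'$. We maintain that
\[
\{x:\tau_s(x)=1\}\subseteq Z^a_{k,\rho}\cap Z^a_{k',\rho'}\qquad\text{for all }\rho\succ\pi_s\text{ and }\rho'\succ\pi'_s.
\]
Suppose~$s$ is even. By property~3 of Lemma~\ref{L:family}, there is a~$\sigma\succeq\pi_s$ with~$(a,\tau_s,n,0)\in J_\sigma$. Since~$\pi$ is~$(k,a)$-diagonal, there are~$\rho\succ\sigma$ and~$\theta\succeq\sigma$ such that~$Z^a_{k,\rho}$ is large at~$\theta$. Since~$(\pi',\pi)$ is~$(k',a)$-good, there are~$\rho'\succ\pi'_s$ and~$\theta'\succeq\theta$ such that~$Z^a_{k',\rho'}$ is large at~$\theta'$. Then~$Z^a_{k,\rho}\cap Z^a_{k',\rho'}$ is large at~$\theta'$, so it meets the demand~$(a,\tau_s,n,0)$. Let~$\tau_{s+1}\succeq\tau_s$ witness this, so that~$\psi_a(n,\tau_{s+1})=0$. By continuity, sufficiently long initial segments~$\pi_{s+1}$ of~$\rho$ and~$\pi'_{s+1}$ of~$\rho'$ maintain the displayed inclusion.

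If~$s$ is odd, we do the same with the roles of~$(k,\pi)$ and~$(k',\pi')$ exchanged, and obtain~$\psi_a(n,\tau_{s+1})=1$. Since the values alternate, the lengths of the~$\tau_s$ tend to infinity, and~$\psi_a(n,\cdot)$ has no limit along~$\bigcup_s\tau_s$. This contradicts the convergence of~$\psi_a$.
\end{proof}

We end with two questions. The first is whether the limitation in Theorem~\ref{T:tt} applies to dense sets as well as to colorings.

\begin{question}
Does every set of positive lower density have an infinite subset~$G$ such that no completion of~$d$ is truth-table reducible to~$G'$?
\end{question}

\noindent For a set with bounded gaps the answer is yes. We divide~$\omega$ into intervals of a fixed length, each meeting the set, and apply Theorem~\ref{T:tt} to the coloring of each interval by the position of its first element in the set. In general, a set of density~$1$ need not have bounded gaps.

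The second question concerns the complement of the set in Theorem~\ref{T:coding}(1), which is~$\Sigma^0_2$.

\begin{question}
Is there a~$\Sigma^0_2$ set~$B$ such that every infinite subset of~$B$, and every infinite subset of its complement, computes a p-cohesive set?
\end{question}

\noindent By~\cite{MP-srt}, no~$\Delta^0_2$ set has this property. Theorem~\ref{T:coding} shows that the requirement on the complement can be met with~$B$ of density~$0$, but our construction gives no control over the subsets of~$B$ itself.

\end{document}
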